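\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Gm}{{\bf G}_{m,{\bf F}_p}}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Sk}{{\mathfrak S}_k}
\newcommand{\Ak}{{\mathfrak A}_k}
\begin{document}
\baselineskip=15pt

\title{$L$-functions of Symmetric Products of the Kloosterman Sheaf by Counting Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu and Wan expressed the $L$-functions of $\otimes^k\Kl_{n+1}$ and $\Sym^k\Kl_{n+1}$, where $\Kl_{n+1}$ is the Kloosterman sheaf, through zeta functions of explicit schemes over $\Z$. We deduce their theorem, at every prime, from one elementary character sum identity, without using cohomology. The identity also shows that for odd $n$ their second formula computes the exterior product rather than the symmetric product, and it gives the correct formula in that case.
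\end{abstract}

\bigskip
\centerline{\bf 0. Introduction}

\bigskip
Let $n,k\geq 1$ be integers, let $p$ and $l$ be distinct primes, and let $\psi:\F_p\to\overline{\bf Q}_l^\ast$ be a nontrivial additive character. For a finite subfield $\F_q$ of $\overline\F_p$, put $\psi_q=\psi\circ\Tr_{\F_q/\F_p}$. Deligne's Kloosterman sheaf $\Kl_{n+1}$ ([SGA $4\frac12$] [Sommes trig.] \S 7) is a lisse $\overline{\bf Q}_l$-sheaf on $\Gm$. For every $q$ and every $t\in\F_q^\ast$, the geometric Frobenius $F_t$ acts on its stalk $V_t$ with trace
\begin{equation}
\Tr(F_t,V_t)=(-1)^n\sum_{v_1,\ldots,v_n\in\F_q^\ast}\psi_q\Bigl(v_1+\cdots+v_n+\frac{t}{v_1\cdots v_n}\Bigr).
\end{equation}
This defining property is all that we shall use about $\Kl_{n+1}$. The $L$-function of a lisse sheaf ${\cal K}$ on $\Gm$ is
$$L_p({\cal K},s)=\prod_{t\in|\Gm|}\det(1-F_t\,p^{-s\deg(t)},{\cal K}_{\bar t})^{-1}.$$

The study of $L_p(\Sym^k\Kl_{n+1},s)$ began with Robba [Ro], for $n=1$. Fu and Wan [FW] showed that the product of these functions over all $p$ is the zeta function of a virtual scheme over $\Z$. Their proof uses the $l$-adic Fourier transformation, a distinguished triangle attached to a blowing-up, and Hochschild--Serre type spectral sequences. Later, Yun [Y] and Fres\'an, Sabbah and Yu [FSY] constructed actual Galois representations for the pure parts of these $L$-functions, again by cohomological methods. Here we show that the formulas of [FW] need only a count of points. They involve the following schemes.

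\bigskip
\noindent{\bf Definition 0.1.} For an $n\times k$ matrix $x=(x_{ij})$ with invertible entries, put
$$a(x)=\sum_{i,j}x_{ij},\qquad b(x)=\sum_{j=1}^k\frac{1}{x_{1j}\cdots x_{nj}}.$$
Let $Y_k\subset{\bf P}^{kn-1}_\Z$ be the affine open subscheme where all the homogeneous coordinates $x_{ij}$ are invertible. Its closed subschemes $\{a=0\}$, $\{b=0\}$ and $\{a=b=0\}$ are denoted by $Y_{k0}$, $Z_k$ and $Z_{k0}$. The symmetric group $\Sk$ acts on all four by permuting columns: $x^\sigma=(x_{i,\sigma(j)})$. For a subgroup $G$ of $\Sk$, put
$$R_G(s)=\left(\frac{\zeta_{Z_{k0}/G}(s-2)\,\zeta_{Y_k/G}(s)}{\zeta_{Z_k/G}(s-1)\,\zeta_{Y_{k0}/G}(s-1)}\right)^{(-1)^{kn}},$$
where $\zeta_X$ is the zeta function of a scheme $X$. Define $R_{G,p}(s)$ by the same formula, with each quotient $X/G$ replaced by $X_{\F_p}/G$.

\bigskip
Since $\zeta_X(s-m)=\zeta_{X\times{\bf A}^m}(s)$, each $R_G$ is the zeta function of a virtual scheme. Write $\Ak$ for the alternating group. We prove the following.

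\bigskip
\noindent{\bf Theorem 0.2.} Let $p$ be any prime.

(i) We have $L_p(\otimes^k\Kl_{n+1},s)=R_{\{1\},p}(s)$.

(ii) If $n$ is even or $k=1$, then $L_p(\Sym^k\Kl_{n+1},s)=R_{\Sk,p}(s)$.

(iii) If $n$ is odd and $k\geq2$, then
$$L_p({\textstyle\bigwedge^k}\Kl_{n+1},s)=R_{\Sk,p}(s),\qquad
L_p(\Sym^k\Kl_{n+1},s)=\frac{R_{\Ak,p}(s)}{R_{\Sk,p}(s)}.$$
For ${\rm Re}(s)$ large, these formulas remain true when $L_p$ is replaced by $\prod_pL_p$ and $R_{G,p}$ by $R_G$.

\bigskip
Theorem 0.2 of [FW], in the arXiv version, consists of (i), of the formula in (ii) with no condition on $n$, and of their products over $p$. The condition cannot be dropped: for odd $n$ and $k\geq2$, the formula in (ii) is false at every prime (Proposition 4.1). So we prove their statement in every case in which it is true, and (iii) replaces it in the remaining cases. The discrepancy comes from the K\"unneth isomorphism in [FW] \S 3, which respects the actions of $\Sk$ only up to the character $\sgn^n$. This character is already present in the motives of [FSY] and [Q] \S 3.3.

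The key identity is proved in \S 1. Evaluating it at the identity of $\Sk$ gives (i) in \S 2, and averaging it over a subgroup gives (ii) and (iii) in \S 3. This completes the proof. In \S 4 we show that the parity condition is necessary.

\bigskip
\noindent{\bf Remark 0.3.} The tools are classical. Computing ordinary power moments of Kloosterman sums by orthogonality of characters goes back at least to Sali\'e [Sa]; see [GVW] \S 2 for the case $n=1$, $\sigma=1$ of the computation in \S 1. Counting fixed points of Frobenius twisted by an automorphism is a standard device, used for example in [DL]. The two character sums in (4) below are the numerical counterparts of the Fourier inversion and the blowing-up in [FW] \S 2. Our observation is that the classical computation goes through unchanged after twisting by a permutation, and that this suffices for the whole theorem.

\bigskip
\bigskip
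\centerline{\bf 1. Kloosterman Sheaves and Twisted Frobenius Maps}

\bigskip
Fix a power $q$ of $p$. For a point or a matrix $y$ over $\overline\F_p$, let $y^{(q)}$ be obtained by raising all coordinates to the $q$-th power. For $\sigma\in\Sk$ and $X$ one of $Y_k$, $Y_{k0}$, $Z_k$, $Z_{k0}$, put
$$N_\sigma(X)=\#\{y\in X(\overline\F_p)\mid y^{(q)}=y^\sigma\}.$$
The group $\Sk$ also acts on $\otimes^kV_t$ by permuting the factors, and this action commutes with $F_t$.

\bigskip
\noindent{\bf Proposition 1.1.} For every $\sigma\in\Sk$, we have
$$\sgn(\sigma)^n\sum_{t\in\F_q^\ast}\Tr(\sigma F_t,\otimes^kV_t)
=(-1)^{kn}\bigl(q^2N_\sigma(Z_{k0})-qN_\sigma(Z_k)-qN_\sigma(Y_{k0})+N_\sigma(Y_k)\bigr).$$

\noindent{\bf Proof.} Let $d_1,\ldots,d_c$ be the lengths of the cycles of $\sigma$, so that $(-1)^c=(-1)^k\sgn(\sigma)$. If $(f_{uw})$ is a matrix of $F_t$ on $V_t$, then
$$\Tr(\sigma F_t,\otimes^kV_t)=\sum_{u_1,\ldots,u_k}\ \prod_{j=1}^kf_{u_{\sigma(j)}u_j}=\prod_{r=1}^c\Tr(F_t^{d_r},V_t).$$
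Now $F_t^d$ is the Frobenius of $t$ regarded as an element of $\F_{q^d}^\ast$. Applying (1) over $\F_{q^d}$ gives
\begin{equation}
\Tr(F_t^d,V_t)=(-1)^n\sum_{v\in(\F_{q^d}^\ast)^n}\psi_q\Bigl(\,\sum_{e=0}^{d-1}\Bigl(v_1^{q^e}+\cdots+v_n^{q^e}+\frac{t}{v_1^{q^e}\cdots v_n^{q^e}}\Bigr)\Bigr).
\end{equation}
Let $T_\sigma$ be the set of $n\times k$ matrices $x$ with entries in $\overline\F_p^{\,\ast}$ such that $x^{(q)}=x^\sigma$. This condition says that along each cycle of $\sigma$, of length $d$ say, the columns of $x$ are $v,v^{(q)},\ldots,v^{(q^{d-1})}$ for some $v\in(\F_{q^d}^\ast)^n$. The vector $v$ can be chosen freely for each cycle. Hence $a$ and $b$ map $T_\sigma$ to $\F_q$, and multiplying (2) over the cycles gives
\begin{equation}
\Tr(\sigma F_t,\otimes^kV_t)=(-1)^{kn}\sgn(\sigma)^n\sum_{x\in T_\sigma}\psi_q\bigl(a(x)+tb(x)\bigr).
\end{equation}

A point $[x]\in Y_k(\overline\F_p)$ is counted by $N_\sigma(Y_k)$ if and only if $x^\sigma=\mu x^{(q)}$ for some $\mu\in\overline\F_p^{\,\ast}$. In that case a multiple $\lambda x$ lies in $T_\sigma$ if and only if $\lambda^{q-1}=\mu$, and the solutions $\lambda$ form one coset of $\F_q^\ast$. So the points counted by $N_\sigma(Y_k)$ correspond bijectively to the orbits of the free action of $\F_q^\ast$ on $T_\sigma$ by scaling.

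Sum (3) over $t\in\F_q^\ast$. Apart from the sign in front, the orbit of $x\in T_\sigma$ contributes
\begin{equation}
\sum_{\lambda\in\F_q^\ast}\psi_q(\lambda a(x))\sum_{t\in\F_q^\ast}\psi_q(t\lambda^{-n}b(x))
=\bigl(q\,{\bf 1}_{a(x)=0}-1\bigr)\bigl(q\,{\bf 1}_{b(x)=0}-1\bigr).
\end{equation}
Expanding this product and adding over the orbits gives the four terms in the statement. \hfill$\Box$

\bigskip
\bigskip
\centerline{\bf 2. The $L$-function of $\otimes^k\Kl_{n+1}$}

\bigskip
Let ${\cal K}$ be a lisse sheaf on $\Gm$ and let $X$ be a scheme of finite type over $\F_p$. Taking logarithms of the Euler products gives the following identities of formal power series in $p^{-s}$, where $q=p^m$:
\begin{equation}
\log L_p({\cal K},s)=\sum_{m\geq1}\frac{q^{-s}}{m}\sum_{t\in\F_q^\ast}\Tr(F_t,{\cal K}_{\bar t}),\qquad
\log\zeta_X(s-e)=\sum_{m\geq1}\frac{q^{-s}}{m}\,q^e\,\#X(\F_q).
\end{equation}
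For $\sigma=1$ we have $N_\sigma(X)=\#X(\F_q)$. Proposition 1.1 then says that $\log L_p(\otimes^k\Kl_{n+1},s)$ and $\log R_{\{1\},p}(s)$ have the same coefficients. This is part (i) of Theorem 0.2.

\bigskip
\bigskip
\centerline{\bf 3. The $L$-function of $\Sym^k\Kl_{n+1}$}

\bigskip
The following form of Burnside's lemma is well known. It holds even when $p$ divides $|G|$.

\bigskip
\noindent{\bf Lemma 3.1.} Let $X$ be one of $Y_k$, $Y_{k0}$, $Z_k$, $Z_{k0}$, and let $G$ be a subgroup of $\Sk$. Then
$$\#(X/G)(\F_q)=\#(X_{\F_p}/G)(\F_q)=\frac1{|G|}\sum_{\sigma\in G}N_\sigma(X).$$

\noindent{\bf Proof.} Let $A$ be the coordinate ring of $X$ or of $X_{\F_p}$, with ring generators $h_1,\ldots,h_r$. Since $A$ is integral over $A^G$, every homomorphism $A^G\to\overline\F_p$ extends to $A$. Given two extensions, apply both to the polynomial
$$\prod_{\sigma\in G}\Bigl(U_0-\sum_{i=1}^r\sigma(h_i)U_i\Bigr)\in A^G[U_0,\ldots,U_r].$$
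Comparing linear factors shows that they differ by an element of $G$. Thus the $\overline\F_p$-points of either quotient are the $G$-orbits in $X(\overline\F_p)$, and its $\F_q$-points are the orbits stable under $y\mapsto y^{(q)}$.

Now count the pairs $(\sigma,y)$ with $\sigma\in G$ and $y^{(q)}=y^\sigma$. In such a pair, $y$ lies in a stable orbit. Each point of a stable orbit $O$ occurs in exactly $|G|/|O|$ pairs, so each stable orbit accounts for $|G|$ pairs. \hfill$\Box$

\bigskip
Let ${\cal K}_G$ be the image of the idempotent endomorphism
$$\pi_G=\frac1{|G|}\sum_{\sigma\in G}\sgn(\sigma)^n\sigma$$
of $\otimes^k\Kl_{n+1}$. The trace of $F_t$ on the stalk of ${\cal K}_G$ is $\Tr(\pi_GF_t,\otimes^kV_t)$. Average Proposition 1.1 over $\sigma\in G$. The left side becomes $\sum_t\Tr(F_t,{\cal K}_{G,\bar t})$, and on the right Lemma 3.1 turns each $N_\sigma(X)$ into $\#(X_{\F_p}/G)(\F_q)$. By (5), we obtain
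\begin{equation}
L_p({\cal K}_G,s)=R_{G,p}(s).
\end{equation}

If $n$ is even or $k=1$, then ${\cal K}_{\Sk}=\Sym^k\Kl_{n+1}$, which proves (ii). If $n$ is odd and $k\geq2$, then ${\cal K}_{\Sk}=\bigwedge^k\Kl_{n+1}$. In this case $\pi_{\Ak}=\frac1{k!}\sum_{\sigma\in\Sk}(1+\sgn(\sigma))\sigma$ is the sum of the symmetrizer and the antisymmetrizer, so
$${\cal K}_{\Ak}=\Sym^k\Kl_{n+1}\oplus{\textstyle\bigwedge^k}\Kl_{n+1}.$$
This proves (iii). Finally, the first equality of Lemma 3.1 shows that $R_{G,p}$ is the Euler factor of $R_G$ at $p$. Choosing any $l\neq p$ for each $p$ and multiplying over all $p$ gives the global formulas. The proof of Theorem 0.2 is complete. \hfill$\Box$

\bigskip
\bigskip
\centerline{\bf 4. The parity condition}

\bigskip
Consider first $n=1$ and $k=2$. Then $Y_2={\bf G}_m$, with coordinate $u=x_{11}/x_{12}$, and the transposition acts by $u\mapsto1/u$. So $Y_2/{\mathfrak S}_2={\bf A}^1$. The other three schemes all equal $\{u=-1\}\cong{\rm Spec}\,\Z$. In terms of the Riemann zeta function,
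$$R_{{\mathfrak S}_2}(s)=\frac{\zeta(s-2)}{\zeta(s-1)},\qquad R_{{\mathfrak A}_2}(s)=\frac{\zeta(s-2)}{\zeta(s-1)\zeta(s)}.$$
Part (iii) of Theorem 0.2 gives $L_p(\Sym^2\Kl_2,s)=1-p^{-s}$. This is the known value ([FSY] \S 1.1), and it differs from $R_{{\mathfrak S}_2,p}(s)$. The same failure occurs in general.

\bigskip
\noindent{\bf Proposition 4.1.} Suppose that $n$ is odd and $k\geq2$. Then $L_p(\Sym^k\Kl_{n+1},s)\neq R_{\Sk,p}(s)$ for every prime $p$, and $\prod_pL_p(\Sym^k\Kl_{n+1},s)\neq R_{\Sk}(s)$.

\bigskip
\noindent{\bf Proof.} We use the simplest of the congruences for Kloosterman sums studied by Sperber [Sp], which can be seen directly. Let $t\in\F_p^\ast$ and $P(T)=\det(1-F_tT,V_t)$. Since $n$ is odd, (2) with $q=p$ gives
$$P(T)=\exp\Bigl(-\sum_{d\geq1}\Tr(F_t^d,V_t)\frac{T^d}{d}\Bigr)=\prod_{v\in|\Gm^n|}(1-\omega_vT^{\deg(v)})^{-1},$$
where $\omega_v=\psi_{p^{\deg(v)}}(v_1+\cdots+v_n+t/(v_1\cdots v_n))$ is a power of $\xi=\psi(1)$. Thus $P(T)$ has coefficients in $\Z[\xi]$. Modulo the prime ideal $(1-\xi)$, it is congruent to the zeta function of the torus:
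$$P(T)\equiv\prod_{i=0}^n(1-p^iT)^{(-1)^i\binom ni}\equiv1-T.$$
The traces of $F_t$ on $\bigwedge^kV_t$ and $\Sym^kV_t$ are the coefficients of $T^k$ in $P(-T)$ and $1/P(T)$. They are therefore congruent to $0$ and $1$, respectively.

Now sum over $t\in\F_p^\ast$. The coefficient of $p^{-s}$ is congruent to $0$ in $R_{\Sk,p}(s)=L_p(\bigwedge^k\Kl_{n+1},s)$, and to $-1$ in $L_p(\Sym^k\Kl_{n+1},s)$. These are also the coefficients of $p^{-s}$ in the two global Dirichlet series, so both assertions follow. \hfill$\Box$

\bigskip
\noindent{\bf References}

\bigskip
\noindent[DL] P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. Math., 103 (1976), 103--161.

\medskip
\noindent[FSY] J. Fres\'an, C. Sabbah and J.-D. Yu, {\it Hodge theory of Kloosterman connections}, Duke Math. J., 171 (2022); arXiv:1810.06454.

\medskip
\noindent[FW] L. Fu and D. Wan, {\it $L$-functions of symmetric products of the Kloosterman sheaf over $\Z$}, Math. Ann., 342 (2008), 387--404. Statements and numbering are quoted from arXiv:0710.2949.

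\medskip
\noindent[GVW] K. Gong, W. Veys and D. Wan, {\it Power moments of Kloosterman sums}, arXiv:1306.4104.

\medskip
\noindent[Q] Y. Qin, {\it Hodge numbers of motives attached to Kloosterman and Airy moments}, arXiv:2302.05365.

\medskip
\noindent[Ro] P. Robba, {\it Symmetric powers of the $p$-adic Bessel equation}, J. Reine Angew. Math., 366 (1986), 194--220.

\medskip
\noindent[Sa] H. Sali\'e, {\it \"Uber die Kloostermanschen Summen $S(u,v;q)$}, Math. Z., 34 (1932), 91--109.

\medskip
\noindent[SGA $4\frac12$] P. Deligne et al., {\it Cohomologie \'Etale}, Lecture Notes in Math., 569, Springer-Verlag (1977).

\medskip
\noindent[Sp] S. Sperber, {\it Congruence properties of the hyperkloosterman sum}, Compositio Math., 40 (1980), 3--33.

\medskip
\noindent[Y] Z. Yun, {\it Galois representations attached to moments of Kloosterman sums and conjectures of Evans} (with an appendix by C. Vincent), Compositio Math., 151 (2015), 68--120.

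\end{document}
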